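\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{A short proof of the global nonlinear stability of the plasma-vacuum interface for the 2D ideal incompressible MHD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
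Y.~Cai proved that a two dimensional layer of ideal incompressible plasma, carrying a horizontal magnetic field and separated from the vacuum by a free surface, is nonlinearly stable for all time. We give a short and self-contained proof of this theorem, including existence and uniqueness. When the particles are labelled along the magnetic field lines, the problem becomes a quadratic equation for the pressure gradient on a fixed strip. One contraction solves this equation globally in time. The proof needs no local existence theory, continuity argument, energy identity or commutator estimate.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Presentation of the problem}

Consider a plasma that rests on the wall $\Ga^-=\R\times\{-1\}$ and has vacuum above it. At time $t$ the plasma region and its free surface are
\[
\Om_f=\{x\in\R^2:\ -1<x_2<f(t,x_1)\},\qquad \Ga_f=\{x\in\R^2:\ x_2=f(t,x_1)\}.
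\]
The velocity $u$, the magnetic field $h$ and the total pressure $p$ obey the ideal incompressible magnetohydrodynamic (MHD) equations
\begin{equation}\label{mhd}
\begin{cases}
\p_tu+u\cdot\nabla u-h\cdot\nabla h+\nabla p=0,\\
\p_th+u\cdot\nabla h-h\cdot\nabla u=0,\\
\dv u=\dv h=0
\end{cases}
\quad\text{in }\Om_f.
\end{equation}
The magnetic field in the vacuum is taken to be zero. With $N_f=(-\p_1f,1)$, the boundary conditions are
\begin{equation}\label{bc0}
p=0,\quad h\cdot N_f=0,\quad \p_tf=u\cdot N_f\quad\text{on }\Ga_f,
\qquad u^2=h^2=0\quad\text{on }\Ga^-.
\end{equation}
Superscripts $1,2$ on a vector denote its components. We study small perturbations of a flat layer at rest in the field $h=e_1=(1,0)$.

\subsection{Review of the closely related works}

Under the Rayleigh--Taylor sign condition, a priori estimates for the free boundary problem of ideal MHD were found by Hao and Luo \cite{HL}, and local solutions were constructed by Gu and Wang \cite{GW}. See \cite{IPTT,HY} for the theory at low regularity. A tangential magnetic field can replace the sign condition, and it then gives the surface an extra half derivative. Local well-posedness in this regime is due to Sun, Wang and Zhang \cite{SWZ} in three dimensions and to Liu and Luo \cite{LL} in two.

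Without a free surface, global stability of a constant magnetic field goes back to Bardos, Sulem and Sulem \cite{BSS}. The reason for it is that only Alfv\'en waves travelling in opposite directions interact. Later proofs and extensions were given by He, Xu and Yu \cite{HXY}, Cai and Lei \cite{CL18}, and Wei and Zhang \cite{WZ1,WZ2}. For free surfaces, Wang and Xin \cite{WX} obtained global solutions in the presence of resistivity and surface tension. In the ideal case, Cai and Lei \cite{CL24} constructed global current-vortex sheets in two dimensions.

Global stability for \eqref{mhd}--\eqref{bc0} is the theorem of Cai \cite{Cai}. That proof combines ghost weight energy estimates in the plasma and on the surface, weighted fractional commutator estimates, a weighted elliptic theory on the moving domain, a local existence theorem and a continuity argument. It is also pointed out in \cite{Cai} that the method of \cite{CL24} applies under stronger decay assumptions. We know of no other proof.

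Our argument draws on the following earlier ideas. Labels in which $h\cdot\nabla$ becomes a coordinate derivative have been used for viscous MHD, for instance by Xu and Zhang \cite{XZ} and Abidi and Zhang \cite{AZ}. The use of Lagrangian variables to solve an ideal fluid equation by contraction goes back to Ebin and Marsden \cite{EM}. Closest in method are the papers of H.~Zhang \cite{Zh} and Giardi \cite{Gi}, on rough local solutions in $\R^n$ with a constant initial magnetic field. They write ideal MHD as a one dimensional wave equation coupled to an elliptic system whose source is a null form. In \cite{Gi} the elliptic system is a div-curl system treated as a perturbation of the flat one, and incompressibility is recovered after the fixed point has been found. We do the same. Finally, our way of bounding the waves by a travelling profile is in the spirit of \cite{BSS,WZ1} and of the comparison functions of \cite{WZ2}. The profile is a physical space version of Tao's frequency envelopes \cite{Tao}. What we add is the observation that the free boundary condition fits into this scheme with no loss of derivatives, and a norm in which the scheme closes for all time.

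\subsection{Els\"asser variables}

Put $Z_\pm=u\pm h$ and $\La_\pm=Z_\pm\mp e_1$. Then \eqref{mhd}--\eqref{bc0} are equivalent to
\begin{equation}\label{els}
\begin{cases}
(\p_t+Z_\mp\cdot\nabla)\La_\pm+\nabla p=0,\quad \dv\La_\pm=0&\text{in }\Om_f,\\
p=0,\quad \p_tf=Z_\pm\cdot N_f&\text{on }\Ga_f,\\
\La_\pm^2=0&\text{on }\Ga^-.
\end{cases}
\end{equation}
We prescribe $(\La_\pm,f,\p_tf)|_{t=0}=(\La_\pm^0,f^0,v^0)$, subject to the compatibility conditions
\begin{equation}\label{com}
\dv\La_\pm^0=0\ \text{ in }\Om_{f^0},\qquad
v^0=(\La_\pm^0\pm e_1)\cdot N_{f^0}\ \text{ on }\Ga_{f^0},\qquad
\La_\pm^0\cdot e_2=0\ \text{ on }\Ga^-.
\end{equation}
In particular the initial field $h^0=e_1+\frac12(\La_+^0-\La_-^0)$ is tangent to $\Ga_{f^0}$ and to $\Ga^-$.

We call a solution of \eqref{els} \emph{classical} if $f>-1$, the functions $f$ and $\La_\pm$ are $C^1$ and $p,\nabla p,\nabla^2p$ are continuous up to the boundary of the space-time region, and $\La_\pm,\nabla\La_\pm,\nabla p,\nabla^2p$ are bounded on bounded time intervals.

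\subsection{Main theorem}

We use the energies of \cite{Cai}. Write $\jb z=(1+z^2)^{1/2}$, and define the weights $w^\pm$ by
\begin{equation}\label{w}
(\p_t+Z_\mp^1\p_1)w^\pm=0,\qquad w^\pm(0,x)=x_1.
\end{equation}
The characteristics of \eqref{w} can leave $\Om_f$, so $\La_\pm^1$ has to be extended. We extend it above $\Ga_f$ as a constant in $x_2$; this choice plays no role (Remark \ref{rem-ext}). Let $\underline w^\pm$ be the trace of $w^\pm$ on $\Ga_f$. The weighted energy is
\begin{align*}
E_s(t)={}&\sum_\pm\sum_{|\alpha|\le s}\big\|\jb{w^\pm}^{2\mu}\nabla^\alpha\La_\pm\big\|_{L^2(\Om_f)}^2\\
&+\sum_\pm\sum_{k\le s-1}\big\|\jb{\underline w^\pm}^{2\mu}\jb{\p_1}^{\frac12}\p_1^k(\p_t\pm\p_1)f\big\|_{L^2(\R)}^2 .
\end{align*}
The ghost weight energy $G_s(t)$ is the same expression with the additional factor $\jb{w^\mp}^{-\mu}$ inside the first norm and $\jb{\underline w^\mp}^{-\mu}$ inside the second. Since $w^\pm=x_1$ at $t=0$, the number $E_s(0)$ depends only on the data.

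\begin{thm}\label{main}
Let $s\ge3$ be an integer, $\mu>\frac12$ and $0<\delta<\frac12$. There are constants $\epsilon_0>0$ and $C_0>1$, depending only on $s,\mu,\delta$, with the following property. Let $\La_\pm^0\in H^s(\Om_{f^0})$, $f^0\in L^\infty(\R)$ and $\p_1f^0,v^0\in H^{s-\frac12}(\R)$ satisfy \eqref{com} and
\[
E_s(0)\le\epsilon_0,\qquad \|f^0\|_{L^\infty}\le1-2\delta.
\]
Then \eqref{els} has a global classical solution with these data, and for all $t\ge0$
\begin{equation}\label{est}
E_s(t)+\int_0^tG_s(\tau)\dd\tau\le C_0E_s(0),\qquad \|f(t,\cdot)\|_{L^\infty}\le1-\delta.
\end{equation}
Every classical solution on an interval $[0,T]$ with the same data coincides with this one.
\end{thm}

\begin{rem}
The case $s\ge4$, $\frac12<\mu\le\frac34$ is \cite[Theorem 1.1]{Cai}. As there, $f^0$ itself need not be small. The uniqueness statement asks for neither smallness nor decay of the competing solution, so it covers the Sobolev solutions considered in \cite{Cai}.
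\end{rem}

\begin{rem}
We use no result from the literature on MHD. The only tools that we quote are Stein's extension theorem and the usual Sobolev embedding, product and trace inequalities.
\end{rem}

\subsection{Main ideas}

Label the particles by points $y$ of a flat strip, in such a way that the horizontal lines are the magnetic field lines. The position $X(t,y)$ of a particle then solves
\[
(\p_t^2-\p_1^2)X=-Q,\qquad Q=(\nabla p)\circ X.
\]
So $X$ is an explicit function of $Q$, and $\p_tX$ and $\p_1X$ are as regular as $Q$.

In turn $Q$ solves a first order div-curl system. Its coefficients in the interior are $\nabla X$, which is one derivative less regular than $Q$; a first order system can afford this. The danger lies in the boundary condition, whose coefficients must be as regular as $Q$. But in two dimensions the free surface is a single field line, and the condition $p=0$ reads $Q\cdot\p_1X=0$. It contains only the good derivative $\p_1X$. Hence no derivative is lost, and the surface needs no equation of its own.

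To pass to infinite time, we bound the local $H^s$ norm of the data near $x_1=z$ by a slowly varying function $a(z)$ with small integral. We then look for a solution whose local norms satisfy
\[
\La_\pm=O\big(a(z\pm t)\big),\qquad Q=O\big(a(z+t)\,a(z-t)\big).
\]
The first bound implies the second, because the source of the div-curl system is a product of the two waves. The second implies the first, because along a characteristic one factor is constant and the other is integrable. The estimate \eqref{est} follows by integrating these bounds against the weights.

Section \ref{s-eq} derives the equations on the strip. Section \ref{s-pre} constructs the function $a$ and the labels, and Section \ref{s-ell} treats the flat div-curl system. The global solution is built in Section \ref{s-fix}. We prove \eqref{est} in Section \ref{s-en} and uniqueness in Section \ref{s-un}.

\section{Equations along the field lines, null condition and notations}\label{s-eq}

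From now on the data are as in Theorem \ref{main}. The constants in $\lesssim$ and $\sim$ depend only on $s,\mu,\delta$, and $\epsilon_0$ is small in terms of these.

\subsection{Equations in a fixed strip}

Set
\[
b=f^0(0),\qquad S=\R\times(-1,b),\qquad \Ga^+=\R\times\{b\}.
\]
The depth $1+b$ of $S$ lies in $[2\delta,2]$. Define $X_0$ on $\overline S$ by following the initial field lines:
\begin{equation}\label{X0}
\p_1X_0=h^0(X_0),\qquad X_0(0,y_2)=(0,y_2).
\end{equation}
Lemma \ref{labels} below shows that $X_0$ is a $C^1$ diffeomorphism of $\overline S$ onto $\overline{\Om_{f^0}}$ with bounded gradient, which maps $\Ga^+$ onto $\Ga_{f^0}$ and $\Ga^-$ onto itself. Put $Y_0=X_0-y$ and $V_\pm^0=\La_\pm^0\circ X_0$. By \eqref{X0}, $V_+^0-V_-^0=2\p_1Y_0$.

Suppose that a classical solution is given, and let $X$ solve $\p_tX=u(t,X)$, $X(0,y)=X_0(y)$. The field $u$ is $C^1$, it is bounded together with its gradient on bounded time intervals, and the boundary moves with it. Hence $X(t,\cdot)$ is a $C^1$ diffeomorphism of $\overline S$ onto $\overline{\Om_f}$ which maps $\Ga^+$ onto $\Ga_f$ and $\Ga^-$ onto itself, and $\nabla X$ is bounded on bounded time intervals. Both $\p_1X$ and $h\circ X$ solve the linear equation $\p_t\zeta=(\zeta\cdot\nabla u)(t,X)$, and they agree at $t=0$. Therefore $\p_1X=h\circ X$. With $L_\pm=\p_t\pm\p_1$ this gives $L_\pm X=Z_\pm\circ X$, and so
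\begin{equation}\label{chain}
L_\pm(v\circ X)=\big((\p_t+Z_\pm\cdot\nabla)v\big)\circ X\qquad\text{for every }v\in C^1.
\end{equation}
Thus the functions
\[
Y=X-y,\qquad V_\pm=\La_\pm\circ X,\qquad Q=(\nabla p)\circ X
\]
satisfy
\begin{equation}\label{wave}
L_\pm Y=V_\pm,\qquad L_\mp V_\pm=-Q.
\end{equation}
Integrating, we find
\begin{equation}\label{duh}
\begin{aligned}
V_\pm(t,y)&=V_\pm^0(y\pm te_1)-\int_0^tQ\big(\tau,y\pm(t-\tau)e_1\big)\dd\tau,\\
Y(t,y)&=Y_0(y)+\frac12\int_0^t(V_++V_-)(\tau,y)\dd\tau.
\end{aligned}
\end{equation}

Conversely, let $Q$ be any vector field which is continuous together with $\nabla Q$, and define $V_\pm,Y$ by \eqref{duh}. Then $L_\mp V_\pm=-Q$, so $\p_t(V_+-V_-)=\p_1(V_++V_-)=2\p_t\p_1Y$. Comparing the initial values, we get
\begin{equation}\label{d1Y}
\p_1Y=\tfrac12(V_+-V_-).
\end{equation}
Hence \eqref{wave} holds. We may therefore regard $Q$ as the only unknown.

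\subsection{The pressure and the null condition}

Let $\{v,w\}=\p_1v\,\p_2w-\p_2v\,\p_1w$. For vector fields $U,W$ define the bilinear forms
\[
\cD(U,W)=\{U^1,W^2\}+\{W^1,U^2\},\qquad \cC(U,W)=\{U^1,W^1\}+\{U^2,W^2\}.
\]
The form $\cD$ is symmetric. For the identity map $y$ we have $\cD(U,y)=\dv U$ and $\cC(U,y)=\curl U=\p_1U^2-\p_2U^1$. More generally, if $J=\det\nabla X$, the chain rule gives
\begin{equation}\label{divcurl}
\cD(W\circ X,X)=J\,(\dv W)\circ X,\qquad \cC(W\circ X,X)=J\,(\curl W)\circ X.
\end{equation}
Whenever \eqref{wave} holds and $\nabla Y,\nabla V_\pm,\nabla Q$ are continuous, we have $L_\mp\nabla X=\nabla V_\mp$ and $L_\mp\nabla V_\pm=-\nabla Q$. The Leibniz rule along the characteristics then yields
\begin{equation}\label{jac}
L_\mp\,\cD(V_\pm,X)=\cD(V_+,V_-)-\cD(Q,X).
\end{equation}

\begin{lem}\label{necessary}
For a classical solution, $Q$ satisfies at each time
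\begin{equation}\label{Q}
\begin{cases}
\cD(Q,X)=\cD(V_+,V_-),\quad \cC(Q,X)=0&\text{in }S,\\
Q\cdot\p_1X=0&\text{on }\Ga^+,\\
Q^2=0&\text{on }\Ga^-.
\end{cases}
\end{equation}
\end{lem}

\begin{proof}
By \eqref{divcurl}, $\dv\La_\pm=0$ gives $\cD(V_\pm,X)=0$, so the first equation follows from \eqref{jac}. The second says that $\curl\nabla p=0$. On $\Ga^+$ we have $Q\cdot\p_1X=\p_1(p\circ X)=0$. On $\Ga^-$ we have $Q^2=-L_-V_+^2=0$.
\end{proof}

Substituting $X=y+Y$, we write \eqref{Q} as the flat problem
\begin{equation}\label{flat}
\dv Q=F_1,\quad\curl Q=F_2\ \text{ in }S,\qquad Q^1=g\ \text{ on }\Ga^+,\qquad Q^2=0\ \text{ on }\Ga^-,
\end{equation}
with the quadratic data
\begin{equation}\label{data}
F_1=\cD(V_+,V_-)-\cD(Q,Y),\qquad F_2=-\cC(Q,Y),\qquad g=-Q\cdot\p_1Y.
\end{equation}
The one term that does not contain $Q$ pairs $V_+$ with $V_-$. This is the null condition. Note that $g$ is defined in all of $S$.

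\subsection{Some notations}

For a function $v$ on an open set $D\subset\R^2$, and $z\in\R$, we write
\[
[v]_k(z)=\|v\|_{H^k(D\cap\{|x_1-z|<1\})},\qquad [v]_k^*=\sup_{z\in\R}\,[v]_k(z).
\]
The set $D$ is always the domain of $v$. When $D=S$ the norm is taken on the rectangle $S_z=(z-1,z+1)\times(-1,b)$, and the Sobolev inequalities on this rectangle give
\begin{equation}\label{sob}
\|v\|_{C^1(\overline{S_z})}\lesssim[v]_s(z),\qquad
[vw]_k\lesssim[v]_l\,[w]_k\quad(2\le l\le s,\ 0\le k\le l).
\end{equation}
In particular $H^{s-1}(S_z)$ and $H^s(S_z)$ are algebras.

Let $m=m(x_1)>0$ be a weight with $m(x_1)\sim m(z)$ for $|x_1-z|\le1$. Since $\int 1_{\{|x_1-z|<1\}}\dd z=2$, Fubini's theorem and Minkowski's inequality give, for any $D$,
\begin{equation}\label{fub}
\sum_{|\alpha|\le k}\|m\nabla^\alpha v\|_{L^2(D)}^2\sim\int m^2\,[v]_k^2\dd z,\qquad
\sum_{|\alpha|\le k}\|m\nabla^\alpha v\|_{L^2(D)}\lesssim\int m\,[v]_k\dd z.
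\end{equation}
Finally, we call a bounded function $m\ge0$ on $\R$ \emph{slow} if $m(z+r)\le e^{|r|/4}m(z)$ for all $z,r$.

\section{Preliminary estimates}\label{s-pre}

\subsection{The envelope of the data}

Stein's extension theorem \cite[Chapter VI, Theorem 5]{St} states that a domain $D\subset\R^2$ with uniformly Lipschitz boundary has a bounded linear extension operator $H^s(D)\to H^s(\R^2)$, whose norm depends only on $s$ and on the constants in the Lipschitz description of the boundary. We have $\|\p_1f^0\|_{L^\infty}\lesssim E_s(0)^{1/2}$, so $|\p_1f^0|\le1$, and $1+f^0\ge2\delta$. For $D=\Om_{f^0}$ these constants therefore depend only on $\delta$.

Extend $\jb{x_1}^{2\mu}\La_\pm^0$ by this operator and divide by $\jb{x_1}^{2\mu}$. This extends $\La_\pm^0$, and with it $h^0$, to $\R^2$. We keep the same names. By \eqref{fub}, the extensions satisfy
\begin{equation}\label{ext}
\int\jb z^{4\mu}\,[\La_\pm^0]_s(z)^2\dd z\lesssim E_s(0).
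\end{equation}
Define
\[
a(z)=\int e^{-|z-r|/8}\big([\La_+^0]_s+[\La_-^0]_s\big)(r)\dd r,\qquad \eta=\int a(z)\dd z.
\]

\begin{lem}\label{envelope}
We have $a(z+r)\le e^{|r|/8}a(z)$, $[\La_\pm^0]_s\lesssim a$, $a\le\eta$, and
\begin{equation}\label{aw}
\eta+\|\jb z^{2\mu}a\|_{L^\infty}+\|\jb z^{2\mu}a\|_{L^2}\lesssim E_s(0)^{1/2}.
\end{equation}
In particular, the functions $a(z\pm t)$ and $a(z+t)a(z-t)$ are slow for each $t$.
\end{lem}

\begin{proof}
The first bound is the triangle inequality in the exponent. It implies $\eta\ge a(z)\int e^{-|r|/8}\dd r\ge a(z)$. The bound $[\La_\pm^0]_s\lesssim a$ follows from the second part of \eqref{fub} with $m=e^{-|x_1-z|/8}$. The $L^2$ bound in \eqref{aw} follows from \eqref{ext}, the inequality $\jb z\lesssim\jb{z-r}\jb r$ and Young's inequality. It implies the $L^\infty$ bound because $a$ is slow, and the bound on $\eta$ by the Cauchy--Schwarz inequality.
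\end{proof}

So $\eta$ is as small as we please.

\subsection{Changes of variables}

\begin{lem}\label{comp}
There is $c_0>0$, depending only on $s$ and $\delta$, such that the following holds for $X=y+Y:S\to\R^2$ whenever $[Y]_s^*\le c_0$.
\begin{enumerate}
\item[(i)] $|Y|+|\nabla Y|\le\frac12$, and $X$ is a $C^1$ diffeomorphism of $\overline S$ onto its image.
\item[(ii)] If $v$ is a function on $X(S)$ and $m$ is slow, then $[v]_s\lesssim m$ if and only if $[v\circ X]_s\lesssim m$.
\item[(iii)] The map $\Theta(y)=(X^1(y),y_2)$ is a $C^1$ diffeomorphism of $\overline S$ onto itself. If $Y^2=0$ on $\Ga^-$, then $X(S)=\Om_f$, where $f\in C^1(\R)$ is defined by
\begin{equation}\label{f}
f\big(X^1(y_1,b)\big)=X^2(y_1,b).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{sob} and the convexity of $S$.

For (ii), note that $\nabla X$ is close to the identity matrix in the algebra $H^{s-1}(S_z)$. So its inverse is bounded in that algebra. By \eqref{sob}, multiplication by $\nabla X$ is then an isomorphism of $H^{k-1}(S_z)$ for $1\le k\le s$, uniformly in $z$. The chain rule gives
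\[
[v\circ X]_k\sim[v\circ X]_0+[\nabla(v\circ X)]_{k-1}\sim[v\circ X]_0+[(\nabla v)\circ X]_{k-1},
\]
where each side is finite if the other is. For $k=0$ a change of variables gives $[v\circ X]_0(z)\sim\|v\|_{L^2(X(S_z))}$. By induction on $k$,
\[
[v\circ X]_s(z)\sim\|v\|_{H^s(X(S_z))}.
\]
Since $X$ moves points by at most $\frac12$ and $m$ is slow, (ii) follows.

For (iii), observe that $\p_1X^1\ge\frac12$, so $\Theta$ maps each horizontal line increasingly onto itself. The map $X\circ\Theta^{-1}$ preserves the first coordinate and has positive Jacobian. It therefore maps the segment $\{x_1\}\times[-1,b]$ increasingly onto $\{x_1\}\times[-1,f(x_1)]$.
\end{proof}

\subsection{The initial labels}

\begin{lem}\label{labels}
The solution $X_0=y+Y_0$ of \eqref{X0} is a $C^1$ diffeomorphism of $\overline S$ onto $\overline{\Om_{f^0}}$ which maps $\Ga^+$ onto $\Ga_{f^0}$ and $\Ga^-$ onto itself. Moreover
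\begin{equation}\label{init}
[Y_0]_s^*\lesssim\eta,\qquad [V_\pm^0]_s\lesssim a.
\end{equation}
\end{lem}

\begin{proof}
The field $B=h^0-e_1$ is bounded and Lipschitz on $\R^2$, and $[B]_s\lesssim a$. Hence $Y_0$ is the locally uniform limit of the Picard iterates
\[
Y^{(0)}=0,\qquad Y^{(n+1)}(y)=\int_0^{y_1}v_n(r,y_2)\dd r,\qquad v_n=B\circ(y+Y^{(n)}).
\]
Suppose that $[Y^{(n)}]_s^*\le c_0$. Then $[v_n]_s\lesssim a\le\eta$ by Lemma \ref{comp}(ii). This controls all derivatives of $Y^{(n+1)}$ of order at most $s$ that contain $\p_1$. For the others we have, for $0\le k\le s$ and every $y_1$,
\[
\|\p_2^kY^{(n+1)}(y_1,\cdot)\|_{L^2(-1,b)}\le\int_\R\|\p_2^kv_n(r,\cdot)\|_{L^2(-1,b)}\dd r\lesssim\int_\R[v_n]_s(z)\dd z\lesssim\eta.
\]
Thus $[Y^{(n+1)}]_s^*\le C\eta\le c_0$, with $C$ independent of $n$. By induction and weak compactness, $[Y_0]_s^*\le C\eta$. Lemma \ref{comp}(ii) now gives the bound on $V_\pm^0$.

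The field $h^0$ is tangent to $\Ga^-$ and $\Ga_{f^0}$, and its first component lies in $[\frac12,\frac32]$. So these two curves are its integral curves through $(0,-1)$ and $(0,b)$. They are therefore the images of $\Ga^-$ and $\Ga^+$ under $X_0$, and Lemma \ref{comp}(i),(iii) completes the proof.
\end{proof}

\section{Estimate of the pressure}\label{s-ell}

The only elliptic problem we need is \eqref{flat}, which can be solved explicitly. Let $K(z)=e^{-|z|/2}$ and $F=(F_1,F_2)$.

\begin{lem}\label{elliptic}
Let $1\le k\le s$, and let $F,g$ be functions on $S$ with $[F]_{k-1}^*+[g]_k^*<\infty$. Then \eqref{flat} has exactly one solution with $[Q]_1^*<\infty$, and
\begin{equation}\label{ell}
[Q]_k\lesssim K*\big([F]_{k-1}+[g]_k\big).
\end{equation}
Consequently, if $m$ is slow and $[F]_{k-1}+[g]_k\le m$, then $[Q]_k\lesssim m$. Also $(F,g)\mapsto Q$ is bounded from $H^{k-1}(S)\times H^k(S)$ to $H^k(S)$.
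\end{lem}

\begin{proof}
Replacing $Q$ by $Q-ge_1$, we may assume $g=0$. For $n\ge0$ put
\[
\lambda_n=\frac{(n+\frac12)\pi}{1+b}>\frac34,\qquad
\varphi_n=\sqrt{\tfrac2{1+b}}\,\cos\lambda_n(y_2+1),\qquad
\psi_n=\sqrt{\tfrac2{1+b}}\,\sin\lambda_n(y_2+1).
\]
Each of the families $(\varphi_n)$, $(\psi_n)$ is an orthonormal basis of $L^2(-1,b)$, and $\varphi_n(b)=\psi_n(-1)=0$. Expand $Q^1,F_1$ in the first basis and $Q^2,F_2$ in the second, and mark the coefficients with an index $n$. Integrate the equations by parts against $\varphi_n$ and $\psi_n$. The boundary conditions remove the boundary terms, and we get
\[
\p_1Q^1_n+\lambda_nQ^2_n=F_{1,n},\qquad \p_1Q^2_n+\lambda_nQ^1_n=F_{2,n}.
\]
For $q_n^\pm=Q_n^1\pm Q_n^2$ and $F_n^\pm=F_{1,n}\pm F_{2,n}$ this reads $(\p_1\pm\lambda_n)q_n^\pm=F_n^\pm$. The only solution that does not grow exponentially is
\begin{equation}\label{qn}
q_n^\pm(y_1)=\pm\int_0^\infty e^{-\lambda_nr}F_n^\pm(y_1\mp r)\dd r.
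\end{equation}
This proves uniqueness.

For existence, define $Q$ by \eqref{qn}. Fix $z$ and write $K_z=K(y_1-z)$. Since $K_z(y_1)\le e^{r/2}K_z(y_1\mp r)$, Minkowski's inequality gives
\[
\lambda_n\|K_zq_n^\pm\|_{L^2(\R)}\le\frac{\lambda_n}{\lambda_n-\frac12}\|K_zF_n^\pm\|_{L^2(\R)}\le3\|K_zF_n^\pm\|_{L^2(\R)}.
\]
The differential equation then gives $\|K_z\p_1q_n^\pm\|_{L^2}\le4\|K_zF_n^\pm\|_{L^2}$. Square these bounds and sum over $n$. It follows that the series for $Q$ converges in $H^1$ with the weight $K_z$. Hence $Q$ solves \eqref{flat}, and
\[
\|K_zQ\|_{L^2(S)}+\|K_z\nabla Q\|_{L^2(S)}\lesssim\|K_zF\|_{L^2(S)}.
\]
Formula \eqref{qn} commutes with $\p_1$, so the same bound holds for $\p_1^jQ$ and $\p_1^jF$ when $j\le k-1$. The remaining derivatives are obtained from
\[
\p_2Q^1=\p_1Q^2-F_2,\qquad \p_2Q^2=F_1-\p_1Q^1
\]
by induction on the number of derivatives in $y_2$. Together with \eqref{fub}, this yields
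\[
[Q]_k(z)\lesssim\sum_{|\alpha|\le k}\|K_z\nabla^\alpha Q\|_{L^2}\lesssim\sum_{|\alpha|\le k-1}\|K_z\nabla^\alpha F\|_{L^2}\lesssim(K*[F]_{k-1})(z),
\]
which is \eqref{ell}. For slow $m$ we have $K*m\le8m$. The last assertion follows from \eqref{ell}, \eqref{fub} and Young's inequality.
\end{proof}

\section{Global solutions}\label{s-fix}

\subsection{The fixed point}

\begin{prop}\label{fixed}
There is $Q\in C([0,\infty);H^s(S))$ which, together with the functions $V_\pm$ and $Y$ given by \eqref{duh}, solves \eqref{Q} for all $t\ge0$. For all $t\ge0$ and $z\in\R$,
\begin{gather}
[Q(t)]_s(z)\lesssim a(z+t)\,a(z-t),\label{bQ}\\
[V_\pm(t)]_s(z)\lesssim a(z\pm t),\qquad [Y(t)]_s^*+[\p_1Y(t)]_s^*\lesssim\eta.\label{bV}
\end{gather}
\end{prop}

\begin{proof}
Put $m_t(z)=a(z+t)a(z-t)$. For $Q\in C([0,\infty);H^s(S))$ let $\|Q\|$ be the least constant such that
\[
[Q(t)]_s(z)\le\|Q\|\,m_t(z)\qquad\text{for all }t,z,
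\]
and let $\cQ$ be the space on which it is finite. By \eqref{fub}, $\sup_t\|Q(t)\|_{H^s}\lesssim\eta\|a\|_{L^2}\|Q\|$, so $\cQ$ is a Banach space.

Given $Q\in\cQ$, define $V_\pm,Y$ by \eqref{duh} and $F,g$ by \eqref{data}. Let $\Phi(Q)(t)$ be the solution of \eqref{flat} with the data $F(t),g(t)$. A fixed point of $\Phi$ solves \eqref{Q}. We work in the ball $\|Q\|\le R$, where $R$ will be chosen below and $\eta R\le1$. The implicit constants in Steps 1--3 do not depend on $R$.

\smallskip
\emph{Step 1: the waves.} The Duhamel term in \eqref{duh} is bounded by
\begin{equation}\label{key}
\begin{aligned}
\int_0^t[Q(\tau)]_s\big(z\pm(t-\tau)\big)\dd\tau
&\le\|Q\|\,a(z\pm t)\int_0^ta(z\pm t\mp2\tau)\dd\tau\\
&\le\eta\|Q\|\,a(z\pm t).
\end{aligned}
\end{equation}
With \eqref{init} this gives $[V_\pm(t)]_s(z)\lesssim a(z\pm t)$. Integrating this in time and using \eqref{init} again, we get $[Y]_s^*\lesssim\eta$. By \eqref{d1Y} and $a\le\eta$, also $[\p_1Y]_s^*\lesssim\eta$. So \eqref{bV} holds on the whole ball.

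\smallskip
\emph{Step 2: the pressure.} By \eqref{sob} and \eqref{bV},
\[
[F]_{s-1}+[g]_s\lesssim[V_+]_s[V_-]_s+[Q]_s\big([Y]_s+[\p_1Y]_s\big)\lesssim(1+\eta R)\,m_t.
\]
The functions $Q$, $V_\pm$, $\p_1Y$ and $Y-Y_0$ are continuous in time with values in $H^s(S)$, and $[Y_0]_s^*<\infty$. Hence $(F,g)$ is continuous with values in $H^{s-1}\times H^s$. As $m_t$ is slow, Lemma \ref{elliptic} shows that $\Phi(Q)\in\cQ$ and $\|\Phi(Q)\|\lesssim1$.

\smallskip
\emph{Step 3: differences.} Let $\wt Q$ be a second element of the ball, and denote differences by a prime: $Q'=\wt Q-Q$, $Y'=\wt Y-Y$, and so on. Then
\begin{equation}\label{diff}
\begin{aligned}
F_1'&=\cD(V_+',\wt V_-)+\cD(V_+,V_-')-\cD(\wt Q,Y')-\cD(Q',Y),\\
F_2'&=-\cC(\wt Q,Y')-\cC(Q',Y),\\
g'&=-\wt Q\cdot\p_1Y'-Q'\cdot\p_1Y.
\end{aligned}
\end{equation}
The initial data cancel in $V_\pm'$ and $Y'$, so the argument of Step 1 gives
\[
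[V_\pm'(t)]_s(z)\le\eta\|Q'\|\,a(z\pm t),\qquad [Y']_s^*+[\p_1Y']_s^*\lesssim\eta^2\|Q'\|.
\]
Therefore $[F']_{s-1}+[g']_s\lesssim(\eta+\eta^2R)\|Q'\|\,m_t$. By Lemma \ref{elliptic}, $\|\Phi(\wt Q)-\Phi(Q)\|\lesssim\eta\|Q'\|$.

\smallskip
We have found a constant $C_1$ such that, if $\eta R\le1$, then $\Phi$ is bounded by $C_1$ on the ball and has Lipschitz constant at most $C_1\eta$ there. Take $R=C_1$, and take $\epsilon_0$ so small that $C_1\eta\le\frac12$. Then $\Phi$ is a contraction of the ball, and its fixed point has all the stated properties.
\end{proof}

\subsection{Return to the Eulerian variables}

Let $Q,V_\pm,Y$ be given by Proposition \ref{fixed}, and put $X=y+Y$. By \eqref{sob} and \eqref{wave}, $X$ and $V_\pm$ are $C^1$ in $(t,y)$, the functions $Q,\nabla Q$ are continuous, and $V_\pm,\nabla V_\pm,Q,\nabla Q$ are bounded.

On $\Ga^-$ the second components of $Y_0$, $V_\pm^0$ and $Q$ vanish. By \eqref{duh}, so do those of $V_\pm$ and $Y$. By \eqref{bV}, Lemma \ref{comp} applies at each time. Thus $X(t,\cdot)$ maps $S$ onto a domain $\Om_f$, where $f(t,\cdot)$ is given by \eqref{f} and $f$ is $C^1$ in $(t,x_1)$. Define
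\[
\La_\pm=V_\pm\circ X^{-1},\qquad Z_\pm=\La_\pm\pm e_1,\qquad W=Q\circ X^{-1}.
\]
We check \eqref{els} line by line.

First, \eqref{wave} gives $L_\pm X=Z_\pm\circ X$, and hence \eqref{chain}. So $L_\mp V_\pm=-Q$ becomes
\[
(\p_t+Z_\mp\cdot\nabla)\La_\pm+W=0.
\]
By \eqref{Q} and \eqref{divcurl}, $\curl W=0$ in $\Om_f$, and $W$ is normal to $\Ga_f$. Since $\Om_f$ is simply connected, $W=\nabla p$ with $p=0$ on $\Ga_f$. Explicitly,
\[
p(t,x)=-\int_{x_2}^{f(t,x_1)}W^2(t,x_1,r)\dd r.
\]

Next, \eqref{jac} and \eqref{Q} show that $\cD(V_\pm,X)$ is constant along the characteristics of $L_\mp$. It vanishes at $t=0$, by \eqref{divcurl} and \eqref{com}. Hence it vanishes identically, and $\dv\La_\pm=0$.

Finally, applying $L_\pm$ to \eqref{f} gives $\p_tf+Z_\pm^1\p_1f=Z_\pm^2$ on $\Ga_f$. This is the condition $\p_tf=Z_\pm\cdot N_f$. We have already seen that $\La_\pm^2=0$ on $\Ga^-$.

By Lemma \ref{labels}, $f$ and $\La_\pm$ take the initial values $f^0$ and $\La_\pm^0$. Then $\p_tf(0)=v^0$ by \eqref{com}. We have obtained a global classical solution.

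\section{Weighted estimates of the plasma and the free surface}\label{s-en}

The amplitude bound is immediate. By \eqref{f} and \eqref{bV},
\[
|f(t,x_1)-b|\le\|Y(t)\|_{L^\infty}\le C\eta\le\delta.
\]
Since $|b|\le1-2\delta$, we get $\|f(t,\cdot)\|_{L^\infty}\le1-\delta$. It remains to bound the energies.

\subsection{Local bounds}

\begin{lem}\label{local}
For $t\ge0$, $z\in\R$ and $0\le k\le s-1$,
\[
[\La_\pm(t)]_s(z)+\big\|\jb{\p_1}^{\frac12}\p_1^k(\p_t\pm\p_1)f(t)\big\|_{L^2(z-1,z+1)}\lesssim a(z\pm t).
\]
\end{lem}

\begin{proof}
The bound on $\La_\pm$ follows from \eqref{bV} and Lemma \ref{comp}(ii).

For the surface, fix $t$ and put $f_\pm=(\p_t\pm\p_1)f$. By \eqref{els}, $f_\pm=\La_\pm^2-\La_\pm^1\p_1f$ on $\Ga_f$. By \eqref{f}, $\p_1f(X^1)=\p_1Y^2/(1+\p_1Y^1)$ on $\Ga^+$. Hence $f_\pm$ is the trace on $\Ga^+$ of $U_\pm\circ\Theta^{-1}$, where $\Theta=(X^1,y_2)$ and
\[
U_\pm=V_\pm^2-\frac{V_\pm^1\,\p_1Y^2}{1+\p_1Y^1}.
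\]
Since $\p_1Y$ is small in the algebra $H^s(S_z)$, \eqref{bV} gives $[U_\pm]_s(z)\lesssim a(z\pm t)$. The same bound holds for $U_\pm\circ\Theta^{-1}$, by Lemma \ref{comp}(ii) applied to $\Theta$. Let $\chi_j=\chi(\cdot-j)$, $j\in\mathbb Z$, be a smooth partition of unity on $\R$ with $\chi$ supported in $(-1,1)$. The trace theorem on the flat strip gives
\[
\|\chi_jf_\pm\|_{H^{s-1/2}(\R)}\lesssim a(j\pm t).
\]

The operator $P=\jb{\p_1}^{1/2}\p_1^k$ is bounded from $H^{s-1/2}$ to $L^2$, and its convolution kernel $\kappa$ is $O(e^{-|x_1|/2})$ for $|x_1|\ge1$. Indeed, the symbol $(1+\xi^2)^{1/4}(i\xi)^k$ is holomorphic for $|\operatorname{Im}\xi|<1$, and its derivative of order $k+2$ is $O((1+|\xi|)^{-3/2})$ for $|\operatorname{Im}\xi|\le\frac12$. Shifting the contour of integration gives $|x_1^{k+2}\kappa(x_1)|\lesssim e^{-|x_1|/2}$. We use the boundedness of $P$ for $|j-z|\le3$ and the kernel bound for all other $j$. This yields
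\[
\|Pf_\pm\|_{L^2(z-1,z+1)}\lesssim\sum_je^{-|j-z|/2}a(j\pm t)\lesssim a(z\pm t),
\]
because $a$ is slow.
\end{proof}

\subsection{The weight functions}

\begin{lem}\label{weights}
For all $t\ge0$ and $x_2\ge-1$, we have $|w^\pm(t,x)-(x_1\pm t)|\lesssim\epsilon_0^{1/2}$.
\end{lem}

\begin{proof}
By \eqref{bV}, \eqref{sob} and $|Y|\le\frac12$, we have $|\La_\pm(t,x)|\lesssim a(x_1\pm t)$ in $\Om_f$. So \eqref{aw} gives
\begin{equation}\label{decay}
|\La_\pm^1(t,x)|\lesssim\epsilon_0^{1/2}\jb{x_1\pm t}^{-2\mu}.
\end{equation}
The extension of $\La_\pm^1$ is Lipschitz in $x_1$ and also satisfies \eqref{decay}. Let $\phi$ solve $\dot\phi=\mp1+\La_\mp^1(\tau,\phi,x_2)$ with $\phi(t)=x_1$. Then $w^\pm(t,x)=\phi(0)$, and
\[
|w^\pm(t,x)-(x_1\pm t)|\le\int_0^t|\La_\mp^1(\tau,\phi(\tau),x_2)|\dd\tau\lesssim\epsilon_0^{1/2}\int_0^t\jb{\phi(\tau)\mp\tau}^{-2\mu}\dd\tau.
\]
The derivative of $\phi(\tau)\mp\tau$ is $\mp2+\La_\mp^1$, which has modulus at least $1$. The last integral is therefore at most $M=\int_\R\jb r^{-2\mu}\dd r<\infty$.
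\end{proof}

\begin{rem}\label{rem-ext}
The proof applies to any Lipschitz extension of $\La_\pm^1$ that retains \eqref{decay}. All such extensions give weights $\jb{w^\pm}\sim\jb{x_1\pm t}$, and hence equivalent energies.
\end{rem}

\subsection{The energy bounds}

By Lemma \ref{weights} we may replace $w^\pm$ and $\underline w^\pm$ by $x_1\pm t$ in $E_s$ and $G_s$. Put $A(z)=\jb z^{4\mu}a(z)^2$. Lemma \ref{local}, combined with \eqref{fub} and its analogue on the line, gives
\[
E_s(t)\lesssim\sum_\pm\int A(z\pm t)\dd z,\qquad
G_s(t)\lesssim\sum_\pm\int\frac{A(z\pm t)}{\jb{z\mp t}^{2\mu}}\dd z.
\]
Integrate the second bound in time, using the variables $z+t$ and $z-t$. By \eqref{aw} we obtain
\[
\sup_{t\ge0}E_s(t)+\int_0^\infty G_s(t)\dd t\lesssim(1+M)\int A(z)\dd z\lesssim E_s(0).
\]
This proves \eqref{est}.

\section{Uniqueness}\label{s-un}

Take any classical solution on $[0,T]$ with the same data. Let $\wt Y,\wt V_\pm,\wt Q$ be the functions attached to it in Section \ref{s-eq}. They satisfy \eqref{duh} and \eqref{d1Y}, and also \eqref{Q} by Lemma \ref{necessary}. The functions $\wt V_\pm$, $\wt Q$ and their gradients are bounded on $[0,T]\times S$. Below, $C_T$ may depend on these bounds and on $T$.

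Let $Q'$, $V_\pm'$, $Y'$ be the differences from the solution of Proposition \ref{fixed}. Then $[Q'(t)]_1^*$ is bounded on $[0,T]$, and $Q'$ solves \eqref{flat} with the data \eqref{diff}. In \eqref{diff}, $Q'$ is paired only with the small function $Y$, for which \eqref{bV} and \eqref{sob} give
\[
\|\nabla Y\|_{L^\infty}+\|\nabla\p_1Y\|_{L^\infty}\lesssim\eta.
\]
Recall also that $\p_1Y'=\frac12(V_+'-V_-')$. Lemma \ref{elliptic} with $k=1$ therefore yields
\[
[Q']_1^*\le C\eta\,[Q']_1^*+C_T\big([V_+']_1^*+[V_-']_1^*+[Y']_1^*\big),
\]
where $C$ depends only on $s,\mu,\delta$. We may assume $C\eta\le\frac12$ and absorb the first term on the right. The other terms are estimated by \eqref{duh}, in which the initial data cancel. The result is
\[
[Q'(t)]_1^*\le C_T\int_0^t[Q'(\tau)]_1^*\dd\tau,\qquad 0\le t\le T.
\]
By Gronwall's inequality, $Q'=0$, and then $V_\pm'=Y'=0$ by \eqref{duh}. So the two solutions have the same domain, the same $\La_\pm$ and the same $\nabla p$. Both pressures vanish on $\Ga_f$, so they agree as well. The proof of Theorem \ref{main} is complete. \qed

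\end{document}
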